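\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Xsp}{\tilde{X}_{0}^{sp}}
\newcommand{\Xs}{\tilde{X}_{0}^{*}}

\begin{document}

\title{A Nodal Model for the Mirror Symmetry of Reye Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hosono and Takagi: their special
complete intersections of five $(1,1)$-divisors in $\PP^4\times\PP^4$ have
crepant resolutions which are Calabi-Yau threefolds with
$(h^{1,1},h^{2,1})=(52,2)$. We obtain the resolution as a small resolution of
a nodal complete intersection in $(\PP^1)^5$, and read both Hodge numbers from
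its logarithmic one-forms. The proof covers every parameter off the
discriminant and uses no computer calculation. It also gives the mirror of the
Reye congruence, with Hodge numbers $(26,1)$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{\textbf{Introduction}}

The orbifold construction of Greene and Plesser \cite{GP} produces the mirror
of a quintic threefold by specializing its equation, dividing by a finite
group and resolving the singularities. Hosono and Takagi \cite{HT2} found an
example where no group is needed. It is the complete intersection $\tilde X_0$
of five $(1,1)$-divisors in $\PP^4\times\PP^4$, whose symmetric members doubly
cover the three dimensional Reye congruences. Their main theorem says that a
certain singular specialization $\Xsp$ has a crepant resolution whose Hodge
numbers are those of $\tilde X_0$ interchanged.

The proof in \cite{HT2}, to which the later accounts \cite{HT3}, \cite{Ho}
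refer, locates twenty singular lines by computer algebra and resolves them in
three rounds of blow-ups. It finds the Euler number by stratifying
discriminants attached to a determinantal quintic. It then separates $h^{1,1}$
from $h^{2,1}$ by the Weil conjectures and a computer count of points over
finite fields. The same Hodge numbers had appeared in \cite[Sect.~(2-2)]{HT1},
for generic parameters and for a different compactification, as an application
of the general theory of Batyrev and Borisov \cite{BB1}, \cite{BB2} to an
eight dimensional toric variety.

In this paper we avoid studying the singularities of $\Xsp$ altogether. We
compactify its open part in $(\PP^1)^5$, where it acquires only nodes. A small
resolution of this model maps onto $\Xsp$. Its bundle of logarithmic one-forms
is the quotient of a sum of five line bundles by $\OO^{\oplus2}$, which gives
$h^{1,1}=60-8$ and $h^{2,1}=2$ directly. We use no result of \cite{HT1},
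\cite{HT2} or of toric mirror symmetry. The periods and monodromy, which
\cite{HT2} also studies, are not treated here.

Several ingredients come from earlier work. The equations of the open part are
the Batyrev-Borisov equations as written in \cite{HT1}, and the matrix in
Lemma \ref{lem:dim} is the one defining the determinantal quintic of
\cite{HT2}. Resolving nodes by blowing up surfaces through them is classical
\cite{We}, and Hulek and Verrill \cite{HV} studied a comparable family with
nodes on the boundary of a torus. Logarithmic forms are a standard tool for
Hodge numbers; see \cite{DK} for subvarieties of tori and \cite{Cy} for nodal
complete intersections. What we add is the use of the model in $(\PP^1)^5$,
the morphism from its small resolution to $\Xsp$, and the resulting
presentation (\ref{eq:log}).

Section 2 states the results. We describe the nodal model in Section 3 and
construct the crepant resolution in Section 4. In Section 5 we compute the
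Hodge numbers and pass to the Reye congruences.

\section{\textbf{Background and summary of results}}

\subsection{The special family $\Xsp$}

We work over $\CC$ and read indices modulo $5$. A Calabi-Yau threefold is a
smooth projective threefold with trivial canonical bundle and
$h^1(\OO)=h^2(\OO)=0$. A generic complete intersection $\tilde X_0$ of five
$(1,1)$-divisors in $\PP^4\times\PP^4$ is an example. It has $h^{1,1}=2$ by
the Lefschetz theorem and Euler number $-100$ by adjunction, so $h^{2,1}=52$.

Let $\Xsp\subset\PP^4\times\PP^4$ be the subscheme defined by
\begin{equation}\label{eq:X}
f_i:=z_iw_i+a\,z_{i+1}w_i+b\,z_iw_{i+1}=0\qquad(i=1,\dots,5).
\end{equation}
Throughout the paper we assume, with $\mu$ a primitive fifth root of unity,
that
\begin{equation}\label{eq:disc}
ab\neq0,\qquad\prod_{k,l=0}^{4}(\mu^ka+\mu^lb+1)\neq0 .
\end{equation}
The following is the main theorem of \cite{HT2} (Main Result 1 there).

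\medskip
\noindent\textbf{Main Result.} (Theorems \ref{thm:crepant}, \ref{thm:hodge})
\textit{For every $(a,b)$ satisfying (\ref{eq:disc}), the scheme $\Xsp$ is a
normal threefold with a crepant resolution $\Xs\to\Xsp$, where $\Xs$ is a
Calabi-Yau threefold and
\[
h^{1,1}(\Xs)=52=h^{2,1}(\tilde X_0),\qquad
h^{2,1}(\Xs)=2=h^{1,1}(\tilde X_0).
\]
Thus the orbifold construction with trivial group gives a mirror of
$\tilde X_0$.}

\subsection{Standard facts}

Besides adjunction, the K\"unneth formula and Hodge symmetry, the proof uses
three general facts.

\smallskip
\noindent(F1) \textit{Nodes.} The blow-up of the node
$\{t_1t_2=t_3t_4\}\subset\CC^4$ along the plane $\{t_1=t_3=0\}$ is a small
resolution. It is covered by the chart with coordinates $(t_1,s,t_4)$, where
\begin{equation}\label{eq:chart}
t_3=st_1,\qquad t_2=st_4,
\end{equation}
and the chart obtained by exchanging $t_1\leftrightarrow t_3$,
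$t_2\leftrightarrow t_4$. A node is a rational singularity, so pulling back to
a resolution preserves the cohomology of line bundles on a nodal threefold.

\smallskip
\noindent(F2) \textit{Trace} \cite[Ch.~VII]{Ha}. For a birational morphism
$\varphi:M\to N$ of projective varieties with $M$ smooth, there is an
$\OO_N$-linear map $\varphi_*\omega_M\to\omega_N$ to the dualizing sheaf. It
is an isomorphism over any open set over which $\varphi$ is one.

\smallskip
\noindent(F3) \textit{Residues} \cite[2.3]{EV}. For a simple normal crossing
divisor $D=\sum D_\nu$ on a smooth variety $M$, there is an exact sequence
\[
0\to\Omega^1_M\to\Omega^1_M(\log D)\to\bigoplus_\nu\OO_{D_\nu}\to0 .
\]

\section{\textbf{The nodal model $V\subset(\PP^1)^5$}}

\subsection{Defining equations}

Consider the line $L=\{ap+bq+r=0\}$ in the plane with coordinates $[p:q:r]$.
Since $ab\neq0$, the coordinates $p,q,r$ vanish at three distinct points of
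$L$. Put $P=L^5\cong(\PP^1)^5$, with coordinates $[p_i:q_i:r_i]$ on the $i$-th
factor, and define
\[
V=\{p_1p_2p_3p_4p_5=q_1q_2q_3q_4q_5=r_1r_2r_3r_4r_5\}\subset P .
\]
Let $B\subset P$ be the simple normal crossing divisor
$\{\prod_ip_iq_ir_i=0\}$, and let $U=V\setminus B$. In terms of $u_i=p_i/r_i$
and $v_i=q_i/r_i$, the scheme $U\subset(\CC^*)^{10}$ is given by
\begin{equation}\label{eq:U}
1+au_i+bv_i=0\quad(i=1,\dots,5),\qquad u_1\cdots u_5=v_1\cdots v_5=1 .
\end{equation}
Let $T\subset\PP^4\times\PP^4$ be the torus where no coordinate vanishes.
Dividing $f_i$ by $z_iw_i$, we see that the substitution
$u_i=z_{i+1}/z_i$, $v_i=w_{i+1}/w_i$ defines an isomorphism
\begin{equation}\label{eq:iso}
(z,w):U\xrightarrow{\ \sim\ }\Xsp\cap T .
\end{equation}

To a point $x\in V\cap B$ we attach the index sets
\[
I=\{i\mid p_i(x)=0\},\quad J=\{j\mid q_j(x)=0\},\quad K=\{k\mid r_k(x)=0\}.
\]
They are pairwise disjoint, and by the equations of $V$ none of them is empty.
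Hence $V\cap B$ is the union of the $5\cdot4\cdot3=60$ surfaces
\[
D_{ijk}=\{p_i=q_j=r_k=0\}\cong\PP^1\times\PP^1\qquad(i,j,k\text{ distinct}).
\]

\subsection{Singular loci of $V$}

We introduce two global sections of $\Omega^1_P(\log B)$:
\[
\alpha=d\log(u_1\cdots u_5),\qquad\beta=d\log(v_1\cdots v_5).
\]

\begin{lem}\label{lem:indep}
At every point of $V$, the sections $\alpha,\beta$ are linearly independent in
the fiber of $\Omega^1_P(\log B)$. In particular $U$ is smooth of dimension
three.
\end{lem}

\begin{proof}
At a point of $V\cap B$, take $i\in I$ and $j\in J$. The residues of
$(\alpha,\beta)$ along $\{p_i=0\}$ and $\{q_j=0\}$ are $(1,0)$ and $(0,1)$,
which gives independence.

At a point of $U$, the $d\log u_i$ form a basis of the fiber, and
$d\log v_i=-\frac{au_i}{bv_i}\,d\log u_i$. So if $\alpha,\beta$ are dependent,
then $u_i/v_i$ does not depend on $i$. Since $1/v_i=-(a\,u_i/v_i+b)$, all the
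pairs $(u_i,v_i)$ are equal to one pair $(u,v)$. Then (\ref{eq:U}) gives
$u^5=v^5=1$ and $1+au+bv=0$, contrary to (\ref{eq:disc}). The last assertion
is the Jacobian criterion.
\end{proof}

Near $x\in V\cap B$, choose analytic coordinates $t_1,\dots,t_5$ on $P$
centered at $x$, one from each factor, and write $t_I=\prod_{i\in I}t_i$, etc.
Up to units, the three products defining $V$ are $t_I,t_J,t_K$. We absorb
these units into one coordinate from each of $I,J,K$. Then
\begin{equation}\label{eq:local}
V=\{t_I=t_J=t_K\},\qquad B=\{t_It_Jt_K=0\}\qquad\text{near }x.
\end{equation}

\begin{prop}\label{pro:nodes}
The singular points of $V$ are the points of $V\cap B$ where $I,J,K$ have
sizes $2,2,1$ in some order, and they are nodes.
\end{prop}

\begin{proof}
Since $|I|+|J|+|K|\le5$, there are two cases in (\ref{eq:local}).

1) Two of the sets are singletons, say $I=\{i\}$ and $J=\{j\}$. Then $V$ is
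the graph $t_i=t_j=t_K$. It is smooth, with coordinates $t_m$ $(m\neq i,j)$.

2) The sizes are $2,2,1$. After renaming the coordinates, $V$ is the node
$t_1t_2=t_3t_4=t_5$. The surfaces $D_{ijk}$ through $x$ are its four planes
$\{t_m=t_n=0\}$ with $m\in\{1,2\}$, $n\in\{3,4\}$.
\end{proof}

\subsection{Cohomology of line bundles}

Let $H_i$ be the pull-back to $P$ of the class of a point on the $i$-th
factor, and put $H=\sum H_i$.

\begin{prop}\label{pro:koszul}
$V$ is an irreducible normal threefold with $\omega_V\cong\OO_V$. For
$n=0,1,2,3$ we have
\[
h^n(\OO_V)=1,0,0,1,\qquad h^n(\OO_V(H_i))=2,0,0,0 .
\]
\end{prop}

\begin{proof}
By the previous subsection, $V$ is a normal complete intersection of two
members of $|H|$. As $K_P=-2H$, adjunction gives $\omega_V\cong\OO_V$.
Consider the Koszul resolution
\[
0\to\OO_P(-2H)\to\OO_P(-H)^{\oplus2}\to\OO_P\to\OO_V\to0
\]
and its twist by $H_i$. Each of $-H$, $H_i-H$ and $H_i-2H$ has degree $-1$ on
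some factor, so has no cohomology. The only cohomology of $\OO_P(-2H)$ is
$H^5=\CC$. This gives the stated dimensions. In particular $V$ is connected,
hence irreducible.
\end{proof}

\section{\textbf{The crepant resolution $\Xs\to\Xsp$}}

\subsection{A small resolution of $V$}

\begin{prop}\label{pro:small}
There is a projective small resolution $\pi:\Xs\to V$ such that
(\ref{eq:iso}) extends to a morphism $\varphi:\Xs\to\Xsp$.
\end{prop}

\begin{proof}
We examine the rational map $z:V\dashrightarrow\PP^4$ near $x\in V\cap B$. Up
to a unit, the ratio $u_m=z_{m+1}/z_m$ equals $t_m$ for $m\in I$, equals
$t_m^{-1}$ for $m\in K$, and equals $1$ otherwise.

Suppose first that $I$ and $K$ lie in complementary arcs of the cycle
$\mathbb{Z}/5$. After a cyclic shift, $I\subset\{1,\dots,n\}$ and
$K\subset\{n+1,\dots,5\}$ for some $n$. The functions
\[
z_m/z_1=u_1\cdots u_{m-1}\quad(m\le n),\qquad
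z_m/z_1=(u_m\cdots u_5)^{-1}\quad(m>n)
\]
are then regular at $x$, so $z$ is regular at $x$.

Otherwise $I$ and $K$ have two elements each, which alternate around the
cycle. After a cyclic shift $J=\{5\}$, and $x$ is the node $t_1t_3=t_2t_4$. Up
to a unit in each entry,
\[
z=\begin{cases}
[\,t_2:t_1t_2:t_1:t_2t_4:t_2\,]&\text{if }I=\{1,3\},\ K=\{2,4\},\\
[\,t_1t_3:t_3:t_2t_3:t_2:t_1t_3\,]&\text{if }I=\{2,4\},\ K=\{1,3\}.
\end{cases}
\]
The entries generate the ideal $(t_1,t_2)$ or $(t_2,t_3)$ of a plane. The
closure of the graph of $z$ is locally the blow-up of this ideal, which is a
small resolution by (F1).

The same analysis applies to $w$, with $J$ in place of $I$. The second case
requires $|J|=1$ for $z$ and $|J|=2$ for $w$, so at each point at least one of
the two maps is regular. Therefore the closure $V'\subset V\times\Xsp$ of the
graph of (\ref{eq:iso}) is a small resolution over some of the nodes, and is
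isomorphic to $V$ elsewhere.

Starting from $V'$, blow up the strict transforms of the sixty surfaces
$D_{ijk}$ one after another, in any order. Each step is an isomorphism over
the smooth locus, where the center is a Cartier divisor. By (F1), it gives a
small resolution of each remaining node on the center. Every node lies on some
$D_{ijk}$, so we end with a projective small resolution $\Xs$ of $V$. It maps
to $V'$, hence to $\Xsp$.
\end{proof}

\subsection{The boundary of $\Xsp$}

To see that $\varphi$ is surjective we need a dimension count.

\begin{lem}\label{lem:dim}
$\dim(\Xsp\setminus T)\le2$.
\end{lem}

\begin{proof}
By the symmetry $(z,a)\leftrightarrow(w,b)$, it suffices to treat the part of
$\Xsp$ over a torus orbit $S\cong(\CC^*)^{n-1}$ in the second $\PP^4$, on
which exactly $n\le4$ of the $w_i$ are nonzero. After a cyclic shift,
$w_5=0\neq w_1$ on $S$. The equations
\[
f_i=(w_i+bw_{i+1})z_i+aw_iz_{i+1}=0
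\]
are linear in $z$, and since $w_5=0$ their matrix is upper bidiagonal. The
rank of such a matrix is at least the number of nonzero entries on either of
its two diagonals, because the corresponding minors are triangular.

The superdiagonal $(aw_1,\dots,aw_4)$ has $n$ nonzero entries everywhere on
$S$. On a dense open subset of $S$, the main diagonal has at least $n+1$: the
entries $w_i+bw_{i+1}$ with $w_i\neq0$, and the last entry $bw_1$. So the
fibers have dimension at most $3-n$ over this open subset, and at most $4-n$
over its complement. The total dimension is at most
\[
\max\{(n-1)+(3-n),\ (n-2)+(4-n)\}=2.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:crepant}
$\Xs$ is a Calabi-Yau threefold, $\Xsp$ is a normal threefold, and
$\varphi:\Xs\to\Xsp$ is a crepant resolution.
\end{thm}

\begin{proof}
Since $\pi$ is small, $\omega_{\Xs}=\pi^*\omega_V$ is trivial. By (F1) and
Proposition \ref{pro:koszul}, $h^1(\OO_{\Xs})=h^2(\OO_{\Xs})=0$.

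Every component of $\Xsp$ has dimension at least $8-5=3$. By Lemma
\ref{lem:dim}, the smooth irreducible threefold $\Xsp\cap T\cong U$ is
therefore dense. So $\Xsp$ is an irreducible, generically reduced complete
intersection. Hence it is integral, and $\omega_{\Xsp}$ is trivial by
adjunction. Also $\varphi$ is birational.

Both dualizing sheaves being trivial, (F2) gives a nonzero
$\OO_{\Xsp}$-linear map $\tau:\varphi_*\OO_{\Xs}\to\OO_{\Xsp}$. Its source and
target are subsheaves of the function field, so $\tau$ is multiplication by
$\tau(1)\in H^0(\OO_{\Xsp})=\CC$, a nonzero constant. Thus
$\varphi_*\OO_{\Xs}=\OO_{\Xsp}$, and $\Xsp$ is normal.

It follows that $\varphi$ is an isomorphism over the complement of a subset of
codimension at least two. A nowhere vanishing three-form on $\Xs$ generates
the line bundle $\omega_{\Xsp}$ on this complement, hence everywhere. This
means that $K_{\Xs}=\varphi^*K_{\Xsp}$.
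\end{proof}

\section{\textbf{Hodge numbers}}

\subsection{Logarithmic one-forms}

Let $D=\Xs\setminus U$ with its reduced structure. We also write $\pi$ for the
map $\Xs\to P$.

\begin{prop}\label{pro:log}
$D$ is a simple normal crossing divisor whose components are $60$ smooth
rational surfaces, and there is an exact sequence
\begin{equation}\label{eq:log}
0\to\OO_{\Xs}^{\oplus2}\xrightarrow{(\alpha,\beta)}
\bigoplus_{i=1}^{5}\pi^*\OO_P(H_i)\to\Omega^1_{\Xs}(\log D)\to0 .
\end{equation}
\end{prop}

\begin{proof}
We follow the two cases in the proof of Proposition \ref{pro:nodes}. In case
1), $D=\{t_K=0\}$ in the coordinates $t_m$ $(m\neq i,j)$. In case 2),
$D=\{t_1st_4=0\}$ in the chart (\ref{eq:chart}), and similarly in the other
charts. In both cases the branches of $D$ are coordinate hyperplanes which lie
over distinct surfaces $D_{ijk}$. So $D$ has simple normal crossings, and its
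components are the strict transforms of the $D_{ijk}$.

These coordinates also show that the pull-back map
\[
\pi^*\Omega^1_P(\log B)\to\Omega^1_{\Xs}(\log D)
\]
is surjective. This is clear on $U$. In case 1), the target is generated by
the $d\log t_k$ $(k\in K)$ and the $dt_m$. In case 2), it is generated by
$d\log t_1$, $d\log t_4$ and $d\log s=d\log t_3-d\log t_1$. All these forms
come from $\Omega^1_P(\log B)$.

The kernel is thus a subbundle of rank two. It contains $\alpha$ and $\beta$
by (\ref{eq:U}), and they trivialize it by Lemma \ref{lem:indep}. Finally
$\Omega^1_P(\log B)\cong\bigoplus_i\OO_P(H_i)$, since one-forms on $\PP^1$
with logarithmic poles at three points form a line bundle of degree one.
\end{proof}

\begin{thm}\label{thm:hodge}
$h^{1,1}(\Xs)=52$ and $h^{2,1}(\Xs)=2$. In particular $e(\Xs)=100$.
\end{thm}

\begin{proof}
By (F1) and Proposition \ref{pro:koszul}, the middle term of (\ref{eq:log})
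has $h^0=10$ and no higher cohomology, and the left term has $h^n=2,0,0,2$ for
$n=0,1,2,3$. Hence
\[
h^0(\Omega^1_{\Xs}(\log D))=8,\qquad h^1(\Omega^1_{\Xs}(\log D))=0,\qquad
h^2(\Omega^1_{\Xs}(\log D))=2 .
\]
Now apply (F3). The sixty components of $D$ are rational, so they have
$h^1(\OO)=h^2(\OO)=0$. Also $h^0(\Omega^1_{\Xs})=h^1(\OO_{\Xs})=0$. The long
exact sequence therefore breaks into
\begin{equation}\label{eq:h11}
0\to H^0(\Omega^1_{\Xs}(\log D))\to\CC^{60}\to H^1(\Omega^1_{\Xs})\to0
\end{equation}
and $H^2(\Omega^1_{\Xs})\cong H^2(\Omega^1_{\Xs}(\log D))$. Thus
$h^{1,1}=60-8=52$ and $h^{2,1}=h^{1,2}=2$.
\end{proof}

This completes the proof of the Main Result.

\begin{rem}
Birational smooth projective varieties with trivial canonical bundle have
equal Betti numbers \cite{Ba}. Hence Theorem \ref{thm:hodge} holds for every
projective crepant resolution of $\Xsp$, including the particular one
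constructed in \cite{HT2}.
\end{rem}

\begin{rem}
The Euler number can be checked independently. By Proposition
\ref{pro:nodes}, $V$ has $3\cdot\frac{5!}{2!\,2!}=90$ nodes. A smooth complete
intersection of two members of $|H|$ has Euler number $-80$, so
$e(\Xs)=-80+2\cdot90=100$.
\end{rem}

\subsection{The mirror of the Reye congruence}

A three dimensional Reye congruence has $(h^{1,1},h^{2,1})=(1,26)$. Its
mirror, obtained in \cite{HT1} and \cite[Sect.~6.4]{HT2}, also follows from
the construction above.

\begin{prop}
Suppose that $a=b$ and that (\ref{eq:disc}) holds. Then $\Xs$ can be chosen so
that the involution $\sigma:z\leftrightarrow w$ of $\Xsp$ lifts to it without
fixed points. The quotient $X^*=\Xs/\langle\sigma\rangle$ is a Calabi-Yau
threefold with $h^{1,1}(X^*)=26$ and $h^{2,1}(X^*)=1$.
\end{prop}

\begin{proof}
On $V$ the involution is $p_i\leftrightarrow q_i$. A fixed point in $V\cap B$
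would have $I=J$, which is impossible. A fixed point in $U$ would have
$u_i/v_i=1$ for all $i$, which was excluded in the proof of Lemma
\ref{lem:indep}. So $\sigma$ acts freely on $V$, and it lifts to the graph
$V'$. It exchanges the disjoint surfaces $D_{ijk}$ and $D_{jik}$. In
Proposition \ref{pro:small}, blow up the two members of each such pair
consecutively. This amounts to blowing up their $\sigma$-invariant union, so
$\sigma$ lifts to a free involution of $\Xs$.

The quotient has $h^1(\OO)=h^2(\OO)=0$ and
$\chi(\OO_{X^*})=\frac12\chi(\OO_{\Xs})=0$. So $h^{3,0}(X^*)=1$, the nowhere
vanishing three-form descends, and $X^*$ is Calabi-Yau.

By (\ref{eq:log}), the first term of (\ref{eq:h11}) is spanned by the ten
forms $d\log u_i$, $d\log v_i$, subject only to $\alpha=\beta=0$. Its
$\sigma$-invariant part has dimension $5-1=4$. The invariant part of
$\CC^{60}$ has dimension $30$. Hence $h^{1,1}(X^*)=26$, and $e(X^*)=50$ gives
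$h^{2,1}(X^*)=1$.
\end{proof}

\end{document}
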